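\documentclass[twocolumn,twoside]{IEEEtran}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\linspan}{Span}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ef}{\mathbb{F}}
\newcommand{\efq}{\ef_q}
\newcommand{\efqm}{\ef_{q^m}}
\newcommand{\rs}{\mathsf{RS}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Worst-Case and Typical Repair Bandwidth of Reed--Solomon Codes on Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear repair of the Reed--Solomon code of length $n=q^d$ and
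codimension $q^s$ whose evaluation set is a $d$-dimensional
$\efq$-subspace $U\subseteq\efqm$. Berman, Buzaglo, Dor, Shany, and Tamo
proved, with restrictions when $q=2$, that it suffices for each surviving
node to transmit $\lceil m(d-s)/d\rceil$ symbols of $\efq$, and asked
whether this is optimal. We remove the restrictions and show that the
answer depends on $U$. If $U$ is a subfield, then no linear scheme has a
smaller bandwidth, so the worst case is determined exactly whenever $d$
divides $m$. In contrast, for large $m$ and almost all $U$, we construct
a scheme in which each node transmits a fraction of its content that is
at most $(1+o(1))(q-1)(d-1)/q^s$. This is within a factor of
$O(q\log n)$ of the cut-set bound. A second construction, based on
Kakeya sets, achieves a fraction of at most $(1+o(1))(7/9)^s$,
independently of the length.
\end{abstract}

\section{Introduction}

A distributed storage system protects its data by spreading a codeword of
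an erasure code over $n$ {\it nodes}. When one node fails, its content is
rebuilt from messages sent by the other nodes, and the total size of these
messages is the {\it repair bandwidth}~\cite{DGWWR}. We consider codes over
$\efqm$ and measure the messages in symbols of $\efq$, so that the
{\it sub-packetization} is $m$. For a maximum distance separable (MDS) code
of dimension $k$, the {\it cut-set bound}~\cite{DGWWR} says that the $n-1$
surviving nodes must send, on average, at least $m/(n-k)$ symbols each.

Guruswami and Wootters (GW)~\cite{GW} characterized the linear repair
schemes of Reed--Solomon (RS) codes in terms of low-degree polynomials.
Their scheme and its extension by Dau and Milenkovic (DM)~\cite{DM} are
optimal among linear schemes for full-length codes of codimension $q^s$.
Li, Wang, and Jafarkhani~\cite{LWJ} lifted these schemes to codes whose
evaluation points lie in a subfield. If the evaluation set may be designed
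freely, then RS codes can approach the cut-set bound~\cite{YB,GJ} and even
attain it~\cite{TYB}. The sub-packetization needed to attain it was
recently studied in~\cite{FQXF,Li}. In the converse direction, the counting
bound of~\cite{GW} was refined in~\cite{DM} and extended to array codes
in~\cite{Wu,ZLH}. These lower bounds depend only on the parameters of the
code, and so they do not distinguish between evaluation sets.

The starting point of this paper is the work of Berman, Buzaglo, Dor,
Shany, and Tamo~\cite{BBDST} on RS codes of codimension $q^s$ that are
evaluated on an $\efq$-subspace $U\subseteq\efqm$ of dimension $d>s$. They
proved that $r$ symbols from each surviving node suffice whenever
$ms\geq d(m-r)$, except that for $q=2$ and $ms=d(m-r)$ they required $U$ to
be linear over a larger subfield. They left open whether their scheme is
optimal. The I/O cost of these codes was later studied in~\cite{LXZ}, but
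we know of no later improvement of their bound for general parameters.

In this paper we first prove that
\begin{equation}\label{eq:old}
r=\lceil m(d-s)/d\rceil
\end{equation}
is achievable for every $q$ and every $U$. We then prove a matching lower
bound: if $U$ is the subfield $\ef_{q^d}$, then every linear repair scheme,
balanced or not, has bandwidth at least $(n-1)m(d-s)/d$. Thus, when $d$
divides $m$, no bound that is valid for all subspaces can improve
on~(\ref{eq:old}). The same result shows that the one-coset scheme
of~\cite{LWJ} is optimal when the evaluation set is a whole subfield and
the codimension is a power of $q$.

Subfields turn out to be exceptional. For $m\geq 2n^s$ and almost all $U$,
we give a scheme with
$$
r\leq \tfrac32\,(q-1)(d-1)\,\frac{m}{q^s},
$$
whereas the cut-set bound is $r\geq m/q^s$. For fixed $q$ and fixed code
rate, the total bandwidth drops from the $\Theta(mn/\log n)$
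of~(\ref{eq:old}) to $O(m\log n)$. When the codimension is fixed and $n$
grows, the ratio $r/m$ tends to one both in this scheme and
in~(\ref{eq:old}). For that regime we give a second scheme, in which $r/m$
is essentially at most $\theta_q^s$, for an explicit constant
$\theta_q\leq 7/9$. It works for almost all $U$, once $m$ exceeds a
polynomial in $n$. We do not determine the exact optimum for a typical $U$.

The rest of this paper is organized as follows.
Section~\ref{sec:background} recalls the repair model and the GW criterion.
Section~\ref{sec:tools} develops tools for codes evaluated on subspaces.
The main theorem is stated in Section~\ref{sec:mainres}, where its
worst-case parts are proved. The two schemes for typical subspaces are
given in Section~\ref{sec:construction}, with one proof deferred to the
appendix. Section~\ref{sec:eg} contains examples and
Section~\ref{sec:conclusion} lists the questions that remain.

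\section{Preliminaries}\label{sec:background}

Throughout, $F=\efqm$. Subspaces, spans, and dimensions are taken over
$\efq$ unless stated otherwise, and $\hom_q(U,V)$ is the space of
$\efq$-linear maps from $U$ to $V$. We write $F[X]_{<R}$ for the
polynomials over $F$ of degree less than $R$. For a subspace
$W\subseteq F[X]$ and for $u\in F$, let
$$
W(u)=\{g(u)~:~g\in W\},
$$
which is a subspace of $F$. For a subspace $U\subseteq F$, we denote by
$U^j$ the span of all products of $j$ elements of $U$.

\subsection{Moore Matrices}

We use the following standard fact (see~\cite[Lemma~3.51]{LN}
and~\cite[Sec.~III]{BBDST}).

\begin{lemma}\label{lem:moore}
If $x_1,\ldots,x_\ell\in F$ span a subspace of dimension $\rho$, then any
$t$ consecutive rows of the array
$\big(x_l^{q^i}\big)_{i\geq0,\,1\leq l\leq\ell}$ form a matrix of rank
$\min\{t,\rho\}$ over $F$.
\end{lemma}

\subsection{Reed--Solomon Codes}

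For a set $A\subseteq F$ of size $n$ and for $k<n$, let
$$
\rs(A,k)=\left\{(f(u))_{u\in A}~:~f\in F[X]_{<k}\right\}.
$$
The nodes are indexed by the elements of $A$. From now on,
$1\leq s<d\leq m$, $U\subseteq F$ is a subspace of dimension $d$, and
$$
R=q^s,\qquad C(U,s)=\rs(U,q^d-R).
$$
When discussing $C(U,s)$ we always write $n=q^d$.

\subsection{Linear Repair Schemes}

In a {\it linear repair scheme} for the node $z\in A$, every node $u\neq z$
transmits the values of $r_u$ fixed $\efq$-linear functionals of its
symbol, and these values determine the symbol of node $z$, for every
codeword. The {\it bandwidth} of the scheme is $\sum_{u\neq z}r_u$. We use
the criterion of Guruswami and Wootters~\cite{GW} in the following form.

\begin{theorem}[\cite{GW}]\label{thm:criterion}
The code $\rs(A,k)$ has a linear repair scheme for the node $z$ in which
each node $u\neq z$ transmits at most $r_u$ symbols, if and only if there is
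a subspace $W\subseteq F[X]_{<n-k}$ such that $W(z)=F$ and
$\dim W(u)\leq r_u$ for all $u\in A\setminus\{z\}$.
\end{theorem}

The code $C(U,s)$ is invariant under translations by elements of $U$, so it
is enough to repair the node $0$. Let $r(U,s)$ be the least $r$ for which
this node has a linear repair scheme with $r_u\leq r$ for all $u$, and let
$b(U,s)$ be the least bandwidth of a linear repair scheme for it. By the
cut-set bound,
\begin{equation}\label{eq:cutset}
\frac{m}{R}\leq\frac{b(U,s)}{n-1}\leq r(U,s).
\end{equation}

\section{Tools for RS Codes Evaluated on Subspaces}\label{sec:tools}

We begin with the notion of a good pair from~\cite{BBDST}, in a
coordinate-free form. Let $G\subseteq\hom_q(U,F)$ consist of the
restrictions to $U$ of the polynomials
$$
a_1X^q+a_2X^{q^2}+\cdots+a_sX^{q^s},\qquad a_i\in F.
$$
This is a Gabidulin code~\cite{Del,Gab}. By Lemma~\ref{lem:moore}, distinct
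polynomials of this form have distinct restrictions, so $\dim G=ms$. By the
same lemma, every subspace $T\subseteq U$ satisfies
\begin{equation}\label{eq:mrd}
|\{f\in G: f(T)=0\}|=\max\{1,q^{m(s-\dim T)}\}.
\end{equation}

\begin{definition}
For a subspace $V\subseteq F$, the pair $(U,V)$ is {\it good} if the map
$G\to\hom_q(U,F/V)$, given by reduction modulo $V$, is onto.
\end{definition}

\begin{proposition}[\cite{BBDST}]\label{prop:good}
If $(U,V)$ is good, then $r(U,s)\leq\dim V$.
\end{proposition}

\begin{proof}
Let $W$ consist of the polynomials $f(X)/X$, where
$f=\sum_{i=0}^s a_iX^{q^i}$ and $f(U)\subseteq V$. Then
$W\subseteq F[X]_{<R}$ and $W(u)\subseteq u^{-1}V$ for
$u\in U\setminus\{0\}$. Since the pair is good, every $a_0\in F$ occurs in
some such $f$. Hence $W(0)=F$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The next lemma replaces the union bound used in~\cite{BBDST}. It converts a
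condition on the image of a map into a condition on its kernel, to
which~(\ref{eq:mrd}) applies. Fix a nondegenerate symmetric bilinear form on
$U$, and let $\perp$ denote orthogonal complements {\it inside $U$}.

\begin{lemma}\label{lem:swap}
Let $V$ be a uniformly random $r$-dimensional subspace of $F$, and let
$T=(U\cap V)^{\perp}$. For every set $\cG\subseteq\hom_q(U,F)$,
$$
\ex\,|\{f\in\cG: f(U)\subseteq V\}|=\ex\,|\{f\in\cG: f(T)=0\}|.
$$
\end{lemma}

\begin{proof}
The probability that $V$ contains a given subspace of $F$ depends only on
the dimension of that subspace. For $f\in\cG$, the subspaces $f(U)$ and
$(\ker f)^{\perp}$ of $F$ have the same dimension. Moreover,
$(\ker f)^{\perp}\subseteq V$ if and only if
$(\ker f)^{\perp}\subseteq U\cap V$, that is, $T\subseteq\ker f$. Thus
$\prob(f(U)\subseteq V)=\prob(f(T)=0)$. Now sum over $f$.
\end{proof}

Our new schemes are assembled from spaces of polynomials whose values at
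$0$ fill only part of $F$. The following elementary lemma shows that scalar
multiples of such a space fill $F$ with no loss other than rounding.

\begin{lemma}\label{lem:cover}
Let $T\subseteq F$ be a subspace of dimension $w\geq1$, and let
$t=\lceil m/w\rceil$. There exist $\gamma_1,\ldots,\gamma_t\in F$ such that
$\gamma_1T+\cdots+\gamma_tT=F$.
\end{lemma}

\begin{proof}
Let $S$ be a proper subspace of $F$, and choose $T'\subseteq T$ of
dimension $\min\{w,m-\dim S\}$. A nonzero $\gamma$ with
$\gamma T'\cap S\neq\{0\}$ is the ratio of a nonzero element of $S$ and a
nonzero element of $T'$. The number of such ratios is at most
$$
(|S|-1)(|T'|-1)<|S||T'|-1\leq q^m-1.
$$
Hence some $\gamma$ satisfies
$\dim(S+\gamma T)\geq\min\{\dim S+w,m\}$. Start with $S=\{0\}$ and iterate.
\end{proof}

\begin{corollary}\label{cor:complete}
If $W\subseteq F[X]_{<R}$ is a subspace with $\dim W(0)=w\geq1$ and
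$\dim W(u)\leq w'$ for all $u\in U\setminus\{0\}$, then
$r(U,s)\leq\lceil m/w\rceil\, w'$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cover} to $T=W(0)$, and apply
Theorem~\ref{thm:criterion} to $\sum_i\gamma_iW$.
\end{proof}

The only property of a typical subspace that we need is the following.

\begin{lemma}\label{lem:random}
Let $D\geq1$, and let $\mathcal{M}$ be either the set of monomials of degree
exactly $D$ in $d$ variables, or the set of those of degree at most $D$.
Put $w=|\mathcal{M}|$. All but a fraction of at most $Dq^{w-m}$ of the
$d$-dimensional subspaces of $F$ have a basis $u_1,\ldots,u_d$ at which the
monomials of $\mathcal{M}$ take linearly independent values. If
$m\geq 2w$, this fraction is at most $mq^{-m/2}$.
\end{lemma}

\begin{proof}
Draw $u_1,\ldots,u_d\in F$ independently and uniformly. By the
Schwartz--Zippel lemma, each of the $q^w-1$ nontrivial $\efq$-combinations
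of the monomials vanishes at this point with probability at most $D/q^m$.
So the values are independent with probability at least $1-Dq^{w-m}$. In
that event the $u_i$ are themselves independent, since a linear relation
among them could be multiplied by $u_1^{D-1}$. Conditioned on the $u_i$
being independent, their span is uniformly distributed, and the first claim
follows. The second follows from $D<w$.
\end{proof}

\section{Existence and Optimality of Linear Repair Schemes}\label{sec:mainres}

We now state the main result. In it, {\it almost every $U$} means all but a
fraction of at most $mq^{-m/2}$ of the $d$-dimensional subspaces of $F$. Let
$$
\theta_q=\frac{q+(q-1)\lceil q/2\rceil}{q^2}.
$$
Thus $\theta_2=3/4$, $\theta_q\leq\theta_3=7/9$ for all $q$, and
$\theta_q\to1/2$ as $q\to\infty$.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power and let $1\leq s<d\leq m$.
\begin{enumerate}
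\item For every $U$, we have $r(U,s)\leq\lceil m(d-s)/d\rceil$.
\item If $d$ divides $m$ and $U=\ef_{q^d}$, then
$$
r(U,s)=\frac{b(U,s)}{n-1}=\frac{m(d-s)}{d}.
$$
\item Let $j=(q^s-1)/(q-1)$ and $w=\binom{d+j-1}{j}$. If $m\geq2w$, then for
almost every $U$,
$$
r(U,s)\leq\frac{(d-1)(m+w)}{d-1+j}\leq(q-1)(d-1)\frac{m+w}{q^s}.
$$
\item For $0<\varepsilon\leq1$ there is $m_0=(q^s/\varepsilon)^{O(d)}$, with
an absolute implied constant, such that for $m\geq m_0$ and almost every
$U$,
$$
r(U,s)\leq(1+\varepsilon)\,\theta_q^s\,m.
$$
\end{enumerate}
\end{theorem}

In Part~3 we have $w\leq(j+1)^{d-1}\leq R^{d-1}<n^s$, so that $m\geq2n^s$
suffices. Parts~3 and~4 are proved in Section~\ref{sec:construction}.
Part~1 follows from Proposition~\ref{prop:good} and the next theorem.

\begin{theorem}\label{thm:prob}
Let $r\leq m$ satisfy $\delta:=ms-d(m-r)\geq0$, and let $V$ be a uniformly
random $r$-dimensional subspace of $F$. For every $U$,
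$$
\prob\big((U,V)\text{ is not good}\big)<\frac{q^{-\delta}}{q-1}\leq1.
$$
\end{theorem}

\begin{proof}
Let $T$ be as in Lemma~\ref{lem:swap} and let $\tau=\dim T$. Applying that
lemma to $\cG=\hom_q(U,F)$ gives
$$
q^{dr}=\ex\,q^{m(d-\tau)}.
$$
Let $G_V=\{f\in G:f(U)\subseteq V\}$. Applying the lemma to $\cG=G$ and
using~(\ref{eq:mrd}), we obtain
\begin{align*}
\ex\,|G_V|&=\ex\max\{1,q^{m(s-\tau)}\}\\
&<1+q^{m(s-d)}\,\ex\,q^{m(d-\tau)}=1+q^{\delta}.
\end{align*}
The space $G_V$ is the kernel of the map $G\to\hom_q(U,F/V)$, whose domain
and target have dimensions $ms$ and $d(m-r)$. Hence $|G_V|=q^{\delta}$ if
the pair is good, and $|G_V|\geq q^{\delta+1}$ otherwise. The probability
$p$ that the pair is not good therefore satisfies
$$
p\,(q-1)q^{\delta}\leq\ex\,|G_V|-q^{\delta}<1.\qedhere
$$
\end{proof}

Unless $q=2$ and $\delta=0$, a random $V$ thus succeeds with probability
greater than $1/2$. In the remaining case the theorem gives existence, but
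no useful estimate of the success probability.

We turn to the lower bound, which holds for any evaluation set inside a
subfield. The Moore matrix of a repair scheme is a polynomial matrix in the
evaluation point. On a subfield the degrees of its rows can be reduced, and
after this reduction the determinant has too few roots to allow a better
scheme.

\begin{theorem}\label{thm:lower}
Let $a$ divide $m$, let $1\leq s<a$, and let $A\subseteq\ef_{q^a}$ have size
$n$. If $n-k\leq q^s$, then every linear repair scheme for any node of the
code $\rs(A,k)$ over $\efqm$ has bandwidth at least
$$
(n-1)m-\frac{ms}{a}\,(q^a-1).
$$
\end{theorem}

\begin{proof}
Let $z$ be the failed node. By Theorem~\ref{thm:criterion}, there are
polynomials
$$
g_l(X)=\sum_{c=0}^{R-1}g_{l,c}X^c\in F[X],\qquad 1\leq l\leq m,
$$
whose values at $z$ form a basis of $F$, and whose values at any other
$u\in A$ span a space of dimension at most $r_u$.

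For $c=\sum_{t=0}^{a-1}c_tq^t$ with digits $0\leq c_t<q$, and for $i\geq0$,
let
$$
e_i(c)=\sum_{t=0}^{a-1}c_t\,q^{(t+i)\bmod a}
$$
be the integer obtained by rotating the digits. Then
$u^{cq^i}=u^{e_i(c)}$ for all $u\in\ef_{q^a}$, including $u=0$. Define an
$m\times m$ matrix $P(X)$ over $F[X]$ by
$$
P_{i,l}(X)=\sum_{c=0}^{R-1}g_{l,c}^{q^i}\,X^{e_i(c)},
\qquad 0\leq i<m,\quad 1\leq l\leq m.
$$
For $u\in A$ we have $P_{i,l}(u)=g_l(u)^{q^i}$. By Lemma~\ref{lem:moore},
$P(z)$ is nonsingular and $\rank P(u)\leq r_u$ for $u\neq z$. In particular
$\Delta=\det P$ is a nonzero polynomial. If $\rank P(u)=m-\kappa$, then
constant row operations make $\kappa$ rows of $P(X)$ divisible by $X-u$, so
$(X-u)^{\kappa}$ divides $\Delta$. Consequently,
\begin{equation}\label{eq:roots}
\sum_{u\in A\setminus\{z\}}(m-r_u)\leq\deg\Delta.
\end{equation}

The lowest $s$ digits of $R-1$ equal $q-1$, and its other digits are zero.
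So each digit of any $c<R$ is at most the corresponding digit of $R-1$, and
the entries of row $i$ have degree at most $e_i(R-1)$. As $i$ runs over $a$
consecutive values, each digit visits each position once. Hence
$$
\sum_{i=0}^{a-1}e_i(R-1)=s(q-1)\sum_{t=0}^{a-1}q^t=s(q^a-1).
$$
Since $e_i$ depends only on $i$ modulo $a$, it follows that
$\deg\Delta\leq(m/a)s(q^a-1)$. Substituting this in~(\ref{eq:roots})
completes the proof.
\end{proof}

Taking $a=d$ and $A=\ef_{q^d}$ gives $b(U,s)\geq(n-1)m(d-s)/d$. Together
with Part~1 and~(\ref{eq:cutset}), this proves Part~2 of
Theorem~\ref{thm:main}.

\begin{remark}
{\rm
Let $q=p^t$ with $p$ prime. Theorem~\ref{thm:lower}, applied with
$(p,tm,ta,ts)$ in place of $(q,m,a,s)$, gives the same number of bits. Thus
Part~2 cannot be circumvented by schemes that are linear only over the
prime field.
}
\end{remark}

\section{Constructions for Typical Subspaces}\label{sec:construction}

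Our first construction uses the polynomials
$$
h_v(X)=v^q-vX^{q-1},\qquad v\in U.
$$
Up to a scalar, $Xh_v(X)$ is the subspace polynomial of the line $\efq v$,
and such polynomials are the building blocks of the DM scheme~\cite{DM}.
Instead of passing to subspaces of higher dimension, we take products of
the $h_v$.

\begin{proposition}\label{prop:product}
For every $U$ and every $j\geq1$ with $j(q-1)<q^s$,
$$
r(U,s)\leq\left\lceil\frac{m}{\dim U^j}\right\rceil\binom{d+j-2}{j}.
$$
\end{proposition}

\begin{proof}
Let
$$
W=\linspan\{h_{v_1}h_{v_2}\cdots h_{v_j}~:~v_1,\ldots,v_j\in U\}.
$$
These products have degree at most $j(q-1)$, so $W\subseteq F[X]_{<R}$.
Since $h_v(0)=v^q$, the space $W(0)$ is the image of $U^j$ under the
$\efq$-linear bijection $x\mapsto x^q$. Thus $\dim W(0)=\dim U^j$.

Let $u\in U\setminus\{0\}$. The map $v\mapsto h_v(u)$ is $\efq$-linear and
vanishes at $v=u$, so its image $H$ has dimension at most $d-1$. The space
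$W(u)=H^j$ is spanned by the monomials of degree $j$ in a basis of $H$, and
there are at most $\binom{d+j-2}{j}$ of them. The claim follows from
Corollary~\ref{cor:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~3]
We have $j(q-1)=q^s-1$. By Lemma~\ref{lem:random}, applied to the monomials
of degree exactly $j$, almost every $U$ has $\dim U^j=w$. Since
$\binom{d+j-2}{j}=w(d-1)/(d-1+j)$ and $\lceil m/w\rceil\leq(m+w)/w$,
Proposition~\ref{prop:product} gives the first inequality. The second holds
because $(q-1)(d-1+j)\geq q^s$.
\end{proof}

The second construction is designed for $d$ much larger than $R$. In the
schemes of~\cite{YB,TYB}, the failed point has many distinct conjugates over
a subfield in which the other points lie, exactly or approximately. This is
impossible here, because the surviving points generate $U$ additively. We
use instead $R$ formal translates of $U$ that are distinct at the failed
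point and collide often at the other points. The collisions are those of
the quadratic construction of small Kakeya sets~\cite{MT,SS}. The proof of
the next proposition is given in the appendix.

\begin{proposition}\label{prop:kakeya}
Let $D\geq1$ and $w=\binom{D+d}{d}$. Suppose that $U$ has a basis
$u_1,\ldots,u_d$ in which the $w$ monomials of degree at most $D$ are
linearly independent. Then
$$
r(U,s)\leq\theta_q^s\,\exp(dR/D)\,(m+nsRw).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~4]
Let $D=\lceil3dR/\varepsilon\rceil$, $w=\binom{D+d}{d}$, and
$m_0=3nsRw/\varepsilon$. For $m\geq m_0$, Lemma~\ref{lem:random} shows that
almost every $U$ satisfies the hypothesis of
Proposition~\ref{prop:kakeya}. For such $U$,
$$
r(U,s)\leq\theta_q^s\exp(\varepsilon/3)(1+\varepsilon/3)\,m
\leq(1+\varepsilon)\,\theta_q^s\,m.
$$
Finally, $(D+d)/d\leq4R/\varepsilon$ gives $w\leq(11R/\varepsilon)^d$.
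Together with $n\leq R^d$ and $s\leq R$, this gives
$m_0=(R/\varepsilon)^{O(d)}$.
\end{proof}

\begin{remark}
{\rm
Suitable subspaces can be written down explicitly. Let $F=\efq(\alpha)$. If
$m\geq(j+1)^{d-1}$, take $u_1=1$ and $u_i=\alpha^{(j+1)^{i-2}}$ for
$2\leq i\leq d$. The monomials of degree $j$ in these elements are distinct
powers of $\alpha$ with exponents below $m$, so their span satisfies the
bound of Part~3. Likewise, if $m\geq(D+1)^d$, then the elements
$u_i=\alpha^{(D+1)^{i-1}}$ satisfy the hypothesis of
Proposition~\ref{prop:kakeya}.
}
\end{remark}

\section{Examples}\label{sec:eg}

Consider first $q=2$, $m=8$, $d=4$, and $s=2$, so that $C(U,s)$ is a
$[16,12]$ code over $\ef_{2^8}$. Here $ms=d(m-r)$ for $r=4$. Unless $U$ is
linear over $\ef_4$, the results of~\cite{BBDST} guarantee only $r=5$, that
is, $75$ bits. Part~1 of Theorem~\ref{thm:main} gives $60$ bits for every
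$U$. For $U=\ef_{2^4}$, Part~2 shows that $60$ bits are necessary, whereas
the cut-set bound is $30$ bits.

Next, let $q=2$, $m=70$, $d=5$, and $s=2$, which gives a $[32,28]$ code. For
$U=\ef_{2^5}$ the optimum is $r=42$. We have $j=3$ and $w=35$, and by
Lemma~\ref{lem:random} all but a fraction $3\cdot2^{-35}$ of the subspaces
have $\dim U^3=35$. For these, Proposition~\ref{prop:product} gives
$r\leq2\binom{6}{3}=40$.

Table~\ref{table:ratios} compares the limits of the bounds on $r/m$ as
$m\to\infty$. Neither of the two new constructions dominates the other. For
two parity symbols, Part~4 gives the ratio $3/4$. This ratio was obtained
in~\cite[Thm.~10]{GW} with a much smaller $m$, by an unbalanced scheme on an
evaluation set that is not a subspace.

\begin{table}[t]
\caption{Limiting bounds on $r/m$ for $q=2$. The column of~\cite{BBDST} is
the exact optimum for subfields.}\label{table:ratios}
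\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $n-k$ & \cite{BBDST} & Part 3 & Part 4 & Cut-set\\
\hline
$2^8$    & $2$   & 0.875 & 0.875 & 0.750 & 0.500\\
$2^5$    & $4$   & 0.600 & 0.571 & 0.563 & 0.250\\
$2^8$    & $16$  & 0.500 & 0.318 & 0.316 & 0.063\\
$2^{16}$ & $256$ & 0.500 & 0.056 & 0.100 & 0.004\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The bound $\lceil m(d-s)/d\rceil$ of Berman {\it et al.}\ holds for every
field and every subspace, and it is attained by the subfield whenever $d$
divides $m$. For large $m$, almost all subspaces admit schemes in which the
transmitted fraction decays exponentially with $s$, and whose bandwidth is
within a factor of about $(q-1)(d-1)$ of the cut-set bound.

We have not been able to decide whether this factor can be replaced by a
constant. The exact worst case when $d$ does not divide $m$ also remains
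open, and our lower bound does not cover nonlinear schemes. Finally, the
sub-packetization in Parts~3 and~4 is large, and it would be useful to know
how far it can be reduced.

\appendix

We prove Proposition~\ref{prop:kakeya}. For $x\in\efq^d$, write
$u(x)=\sum_ix_iu_i$. Let $T\subseteq F$ be the span of the monomials of
degree at most $D$ in $u_1,\ldots,u_d$, so that $\dim T=w$.

\subsection*{The Collision Pattern}

Let $E$ be a field with $R=q^s$ elements, which need not be a subfield of
$F$. Fix a basis $\beta_1,\ldots,\beta_s$ of $E$ over $\efq$. For
$y=\sum_iy_i\beta_i\in E$, define the $\efq$-linear map
$\lambda_y\colon\efq^d\to E$ by
$$
\lambda_y(x)=\sum_{i=1}^s x_iy_i^2\beta_i,
$$
and let $N(x)=|\{y+\lambda_y(x):y\in E\}|$. Then
$$
N(x)=\prod_{i=1}^s\big|\{t+x_it^2:t\in\efq\}\big|.
$$
A factor with $x_i=0$ equals $q$. If $x_i\neq0$, the fibers of
$t\mapsto t+x_it^2$ are the orbits of the involution $t\mapsto-x_i^{-1}-t$,
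so the factor equals $\lceil q/2\rceil$. Hence $N(0)=R$ and
$\sum_xN(x)=nR\theta_q^s$.

Identify $\efq^d$ with $\ef_{q^d}$, and let $\Sigma$ be the group of the
$n-1$ linear maps given by multiplication by nonzero elements. For every
$x\neq0$,
\begin{equation}\label{eq:average}
\sum_{\sigma\in\Sigma}N(\sigma x)=nR\theta_q^s-R\leq(n-1)R\theta_q^s.
\end{equation}

\subsection*{One Block of Repair Polynomials}

Put $w^+=\binom{D+R-1+d}{d}$.

\begin{lemma}\label{lem:block}
For every $\sigma\in\Sigma$ and every family of $sR$ elements
$\gamma_{y,i}\in F$, where $y\in E$ and $1\leq i\leq s$, there is a subspace
$W\subseteq F[X]_{<R}$ such that
$$
W(0)=\sum_{y,i}\gamma_{y,i}T
$$
and $\dim W(u(x))\leq s\,w^+N(\sigma x)$ for all $x\in\efq^d$.
\end{lemma}

\begin{proof}
Let $\cP=E[Z_1,\ldots,Z_d]$, let $\cP_t$ consist of its elements of total
degree at most $t$, and write $Z(x)=\sum_ix_iZ_i$. For $y\in E$, let
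$\pi_y\colon\cP\to F$ be the $\efq$-linear map defined by
$$
\pi_y\big(\beta_iZ_1^{a_1}\cdots Z_d^{a_d}\big)
=\gamma_{y,i}\,u_1^{a_1}\cdots u_d^{a_d}.
$$
It satisfies $\pi_y(Z(x)h)=u(x)\pi_y(h)$ for $h\in\cP$ and $x\in\efq^d$.
Since $x\mapsto\lambda_y(\sigma x)$ is linear, there is a translation of the
variables, $\tau_y\colon\cP\to\cP$, that sends $Z(x)+\lambda_y(\sigma x)$ to
$Z(x)$ for all $x\in\efq^d$. It is an $E$-algebra automorphism and it
preserves $\cP_D$. Therefore $\psi_y=\pi_y\circ\tau_y$ satisfies
\begin{align}
\psi_y\big((Z(x)+\lambda_y(\sigma x))\,h\big)&=u(x)\,\psi_y(h),
\label{eq:intertwine}\\
\psi_y(\cP_D)&=\sum_{i=1}^s\gamma_{y,i}T.\label{eq:image}
\end{align}

Extend $\psi_y$ coefficientwise to a map $\cP[X]\to F[X]$. For a polynomial
$p(X)$ of degree less than $R$ with coefficients in $\cP_D$, define
$$
g_p(X)=\sum_{y\in E}\psi_y\big(p(X+y)\big)\in F[X]_{<R}.
$$
The map $p\mapsto g_p$ is $\efq$-linear. Let $W$ be its image.

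We have $g_p(0)=\sum_y\psi_y(p(y))$. By Lagrange interpolation at the $R$
points of $E$, the values $p(y)\in\cP_D$ can be prescribed arbitrarily. The
formula for $W(0)$ now follows from~(\ref{eq:image}).

Applying~(\ref{eq:intertwine}) repeatedly to each coefficient gives
$$
g_p(u(x))=\sum_{y\in E}\psi_y\Big(p\big(Z(x)+y+\lambda_y(\sigma x)\big)\Big).
$$
As $y$ varies, $c=y+\lambda_y(\sigma x)$ takes only $N(\sigma x)$ values.
Thus $g_p(u(x))$ is a fixed $\efq$-linear function of the $N(\sigma x)$
elements $p(Z(x)+c)$. Each of these lies in $\cP_{D+R-1}$, whose dimension
over $\efq$ is $sw^+$. This proves the bound on $\dim W(u(x))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kakeya}]
Let $B=\lceil m/((n-1)sRw)\rceil$. We use Lemma~\ref{lem:block} $B$ times
for each $\sigma\in\Sigma$. This involves $B(n-1)sR\geq\lceil m/w\rceil$
multipliers $\gamma_{y,i}$ in total. By Lemma~\ref{lem:cover}, they can be
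chosen so that the sum $W^*$ of the resulting spaces satisfies $W^*(0)=F$.
For $x\neq0$, inequality~(\ref{eq:average}) gives
\begin{align*}
\dim W^*(u(x))&\leq B\,s\,w^+(n-1)R\,\theta_q^s\\
&\leq\theta_q^s\,\frac{w^+}{w}\,(m+nsRw).
\end{align*}
Finally,
$$
\frac{w^+}{w}=\prod_{i=1}^d\Big(1+\frac{R-1}{D+i}\Big)\leq\exp(dR/D),
$$
and Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
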